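# A sharp threshold for universality, and an infinite cascade of power laws, in fragmentation–coalescence processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou, Pagett and Rogers proved that a class of $n$-particle fragmentation–coalescence processes has a universal $k^{-3/2}$ cluster size law if one lets first $n\to\infty$, then $t\to\infty$, and finally the fragmentation rate $\lambda\to0$. We study the joint limit. Let $m$ be the smallest number of clusters that can merge. The mean-field prediction holds in equilibrium if and only if $\lambda\gg n^{-m/3}$. Below this threshold there is an infinite sequence of further phases, in which the proportion of clusters of size at least $k$ is of order $k^{-1/3},k^{-1/4},\dots$ instead of $k^{-1/2}$. For $m=2$ we identify the limit law in every phase and every critical window. The new laws are universal but random. We also obtain the optimal rate of self-averaging, under a weaker condition on the coalescence rates.

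## 1. Introduction

### 1.1 The model

There are $n$ particles, grouped into clusters. Every set of $k\ge2$ clusters merges at rate $\alpha(k)n^{1-k}$. Every cluster shatters into singletons at rate $\lambda>0$. The process starts from $n$ singletons. That state is accessible from every state, so the chain converges to a unique stationary law, which we also call the law at time $t=\infty$.

Write $N$ for the number of clusters, $N_k$ for the number of size $k$, and $N_{\ge k}$ for the number of size at least $k$. Put
$$G_n(x,t)=\frac1n\sum_kN_k(t)x^k,\qquad \Phi(z)=\sum_{k\ge2}\frac{\alpha(k)}{k!}z^k,\qquad m=\min\{k\ge 2:\alpha(k)>0\}.$$
Our only assumption is
$$0<\Phi''(1)<\infty.\tag{A}$$
The mean-field equation is
$$\partial_tG=\lambda(x-G)+\Phi(G)-G\,\Phi'(G(1,t)),\qquad G(x,0)=x.\tag{1}$$
Let $p=(p_k)$ be the probability law whose generating function $g$ solves $mg-g^m=(m-1)x$. As computed in [1], it is supported on the integers $k=1+(m-1)l$, where
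$$p_k=\frac1k\Big(\frac{m-1}m\Big)^km^{-l}\binom{ml}{l}\asymp k^{-3/2}.$$

### 1.2 Previous results

To my knowledge, the best results for this class are those of Kyprianou, Pagett and Rogers [1]. They assume $\alpha(k)\le C\exp(\gamma k\ln\ln k)$ with $\gamma<1$, and prove two theorems.

* For fixed $\lambda$, $\ \sup_{x,t}\mathbb E(G_n-G)^2=O(n^{-1/2})$. Their Remark 1 leaves open whether the rate and the assumption can be improved.
* $\lim_{\lambda\to0}\lim_{t\to\infty}\lim_{n\to\infty}N_k/N=p_k$. When $\lambda=\lambda_n\to0$ they treat only bounded times, where no power law appears.

Related work concerns other scalings or other models. Kyprianou, Pagett, Rogers and Schweinsberg [2] found a phase transition for coming down from infinity in an infinite system, whose finite restrictions are the binary model with $\lambda\asymp1/n$. Foutel-Rodier, Lambert and Schertzer [3] proved convergence to $p$, with $m=2$, when shattering is replaced by erosion of single particles. Ráth and Tóth [4] treated a joint limit for size-biased rates. For such rates, Fagan, MacKay, Pushkin and Wood [5] observed large stochastic cycles in simulations.

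### 1.3 New results

**Theorem 1 (optimal self-averaging).** There is a constant $C$, depending only on $\alpha$, such that for all $n$ and all $\lambda\in(0,1]$,
$$\sup_{x\in[0,1],\,t\ge0}\mathbb E\big(G_n(x,t)-G(x,t)\big)^2\le\frac{C}{n\lambda^{1/m}}.$$
For fixed $\lambda$ the left side is at least $c/n$ for some $c>0$ and all large $n$. The exponent $1/m$ cannot be lowered.

A fixed $\lambda>1$ is covered by rescaling time. Condition (A) follows from the assumption of [1], and allows for instance $\alpha(k)=k!/k^4$.

In the remaining statements $n\to\infty$ and $\lambda=\lambda_n\to0$. Set
$$\rho_*=\Big(\frac{m!\,\lambda}{(m-1)\alpha(m)}\Big)^{1/m}.$$

**Theorem 2 (sharp threshold).** Consider the statement
$$\sum_k\Big|\frac{N_k(t_n)}{n\rho_*}-p_k\Big|\to0\quad\text{in probability.}\tag{2}$$

1. If $n^{m/3}\lambda\to\infty$ and $\lambda^{1-1/m}t_n\to\infty$, with $t_n=\infty$ allowed, then (2) holds.
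2. If (2) holds with $t_n=\infty$, then $n^{m/3}\lambda\to\infty$.

To describe smaller $\lambda$, define
$$d_j=\frac{j(j+1)}2,\qquad \gamma_j=m-1-\frac{2(m-2)}{j+1}-\frac2{j(j+1)}.$$
Then $\gamma_1=0$, $\gamma_2=m/3$ and $\gamma_j\uparrow m-1$. For $m=2$ the sequence is $0,\frac23,\frac56,\frac9{10},\dots$

We say that $(\lambda_n)$ is in *phase* $j\ge2$ if
$$n^{\gamma_{j-1}}\lambda\to0\quad\text{and}\quad\liminf n^{\gamma_j}\lambda>0.$$
Every sequence $\lambda_n\to0$ with $\lambda_n\ge n^{-(m-1)+\delta}$, for some $\delta>0$, has a subsequence in some phase. In phase $j$, define $\mu$ and $a$ by
$$a=n^{1/j}\mu^{(j-1)/2},\qquad \mu\,a^{m-2}=\lambda n^{m-1}.\tag{3}$$
For fixed $n$, $\mu$ is proportional to a positive power of $\lambda$. The values $\lambda=n^{-\gamma_{j-1}}$ and $\lambda=n^{-\gamma_j}$ give $\mu^{d_{j-1}}=n$ and $\mu^{d_j}=n$. So phase $j$ means
$$\mu^{d_{j-1}}\ll n=O(\mu^{d_j}),$$
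and in particular $\mu\to\infty$. We write $Y_n\asymp_Py_n$ if $\lim_{K\to\infty}\limsup_n\mathbb P(Y_n/y_n\notin[1/K,K])=0$.

**Theorem 3 (the cascade).** In phase $j$, under the stationary law, $N\asymp_Pa$. If $2\le J\le j$ and the positive integers $k=k_n$ satisfy $\mu^{d_{J-1}}\ll n/k=O(\mu^{d_J})$, then
$$N_{\ge k}\asymp_P(n/k)^{1/J}\mu^{(J-1)/2}.$$
In particular,
$$N_{\ge k}/N\asymp_Pk^{-1/j}\qquad\text{for }1\le k\ll n\mu^{-d_{j-1}}.$$

**Corollary 4.** Suppose $\lambda\ge n^{-(m-1)+\delta}$ for some $\delta>0$. Under the stationary law, $(N_k/N)_k\to p$ in probability if and only if $n^{m/3}\lambda\to\infty$.

For $m=2$ we find the exact limits. Let $\mathcal B$ be the set of Laplace exponents of nonzero subordinators without killing. Equivalently, these are the nonzero Bernstein functions with $\psi(0+)=0$. Given a random $\psi\in\mathcal B$, let $(S_t)_{t\in\mathbb R}$ be, conditionally on $\psi$, a two-sided subordinator with exponent $\psi$. For each $\theta>0$, the Riccati equation
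$$dX_t(\theta)=-X_t(\theta)^2\,dt+\theta\,dS_t\tag{4}$$
has a unique nonnegative solution on all of $\mathbb R$, and $\mathcal R\psi:=X_0(\cdot)$ is again a random element of $\mathcal B$ (Section 6.1). For $\kappa\ge0$ define
$$\psi_{1,\kappa}(\theta)=\frac{2\theta}{1+\sqrt{1+4\kappa\theta}},\qquad\psi_{l+1,\kappa}=\mathcal R\psi_{l,\kappa}.$$
Thus $\psi_{1,0}(\theta)=\theta$ and $\psi_{2,0}(\theta)=\sqrt\theta$. For $\kappa>0$, $\psi_{1,\kappa}$ is the exponent of an inverse Gaussian subordinator.

**Theorem 5 (limit laws).** Let $m=2$. Choose the time unit so that $\alpha(2)=2$; by (3), $\mu=\lambda n$. Suppose $(\lambda_n)$ is in phase $j$ and $n/\mu^{d_j}\to\kappa^j\in[0,\infty)$. Put $\psi=\psi_{j,\kappa}$, and define $\xi_k\ge0$ by $\sum_k\xi_kx^k=\psi(1)-\psi(1-x)$. Under the stationary law,
$$(N_k/a)_{k\ge1}\Rightarrow(\xi_k)_{k\ge1}\quad\text{in }\ell^1.$$
Hence $N/a\Rightarrow\psi(1)$ and $(N_k/N)_k\Rightarrow\pi:=\xi/\psi(1)$. These limits do not depend on $\alpha(3),\alpha(4),\dots$ Moreover:

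1. $\pi$ is deterministic only when $(j,\kappa)=(2,0)$, and then $\pi=p$.
2. If $\kappa=0$, then almost surely $\sum_{l\ge k}\pi_l=k^{-1/j+o(1)}$ as $k\to\infty$.
3. If $n^{-5/6}\ll\lambda\ll n^{-2/3}$, then for $v\ge0$, with $\mathrm{Ai}$ the Airy function,
$$\mathbb E\exp\Big(-\frac{vN}{\lambda n^{4/3}}\Big)\to\frac{\mathrm{Ai}'(2^{2/3}\sqrt v)}{\mathrm{Ai}'(0)}.$$

The mechanism is that small clusters are fed by the shattering of much larger ones. The larger clusters are frozen on the time scale of the small ones, so the input of singletons is a subordinator. The larger clusters are in turn fed by still larger ones, and phase $j$ has $j$ such levels.

For $m\ge3$ I do not identify limit laws at or below the threshold. For $\lambda\le n^{-(m-1)+o(1)}$, only Theorems 1 and 2 apply.

## 2. Basic estimates

Constants $c,C>0$ may change from line to line. In the lemmas and in the upper bound of Theorem 1 they depend only on $\alpha$. Let $L$ be the generator and $s_1,\dots,s_N$ the cluster sizes. Put
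$$R=N/n,\qquad\omega=R^{m-2}/n,\qquad\varepsilon=\lambda^{1/m}.$$
For $q\in[0,1]$ define
$$y_i=1-(1-q)^{s_i},\qquad U(q)=\sum_iy_i=N-nG_n(1-q).$$
The function $U$ is increasing and concave, with $U(0)=0$, $U(1)=N$ and $qN\le U(q)\le qn$. Also
$$\tfrac12\min(1,qs_i)\le y_i\le\min(1,qs_i).\tag{5}$$

Shattering cluster $i$ raises $U=U(q)$ by $qs_i-y_i\ge0$. A set $I$ of clusters merges at rate $r_I=\alpha(|I|)n^{1-|I|}$, and this lowers $U$ by
$$\Delta_I=\sum_{i\in I}y_i-1+\prod_{i\in I}(1-y_i).$$
Put $\mathcal D(q)=\sum_Ir_I\Delta_I$ and $\mathcal Q(q)=\sum_Ir_I\Delta_I^2$. Then
$$LU=\lambda(nq-U)-\mathcal D.\tag{6}$$
Finally, for $0\le v\le r\le1$, let
$$B(r,v)=\Phi(r-v)-\Phi(r)+v\Phi'(r),\qquad\varphi(r)=B(r,r).$$

**Lemma 6.** With $V=U/n$:

(a) $\mathcal D+\mathcal Q\le C\omega U^2$. If $U\ge m$, then $\mathcal D\ge c\,\omega U^2$.

(b) $|\mathcal D/n-B(R,V)|\le CR^{m-3/2}Vn^{-1/2}$.

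(c) If $\alpha(2)=2$, then $|n\mathcal D-U^2|\le U+CRU^2$.

*Proof.* Let $Z$ be a sum of independent Bernoulli$(y_i)$ variables, $i\in I$. Then $\Delta_I=\mathbb E(Z-1)_+$, and $e_I:=\sum_{\{i,i'\}\subset I}y_iy_{i'}=\mathbb E\binom Z2$. Comparing the integrands, and using Jensen's inequality for the square, gives
$$2e_I/|I|\le\Delta_I\le e_I,\qquad\Delta_I^2\le2e_I.$$
Moreover $\sum_{|I|=k}e_I=\frac12\binom{N-2}{k-2}(U^2-\sum y_i^2)$ and $\sum y_i^2\le U$. The total rate at which two given clusters merge is
$$\sum_k\alpha(k)n^{1-k}\binom{N-2}{k-2}\le\Phi''(R)/n\le C\omega.\tag{7}$$
This gives the upper bound in (a). The term $k=m$ gives the lower bound, since $U\ge m$ implies $N\ge m$ and $U^2-U\ge U^2/2$. Separating the term $k=2$, where $\Delta_I=e_I$, gives (c).

For (b), define $\Delta$ by the same formula on ordered $k$-tuples, allowing repetitions. Its sum over all tuples is $kN^{k-1}U-N^k+(N-U)^k$. Multiplying by $\alpha(k)/(k!\,n^k)$ and summing over $k$ gives $B(R,V)$. The tuples without repetition contribute $\mathcal D/n$.

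At most $\binom k2N^{k-1}$ tuples have a repetition, and the sum of $\Delta^2$ over all tuples is at most $k(k-1)N^{k-2}U^2$. By Cauchy–Schwarz, the sum of $\Delta$ over tuples with a repetition is at most $k(k-1)N^{k-3/2}U$. Now use (A). ∎

**Lemma 7.** Let $\chi=\sum_is_i^2/n$. If $\lambda\le1$ and $n\varepsilon\ge1$, then $\lambda\,\mathbb E\chi_t\le C\varepsilon^{m-2}$ for all $t\in[0,\infty]$.

*Proof.* It suffices to treat finite $t$. By (6) with $q=1$,
$$\int_0^te^{-\lambda(t-s)}\,\mathbb E\mathcal D_s(1)\,\frac{ds}{n}=1-\mathbb ER_t\le1.$$
By Lemma 6(a), $R^m\le C\mathcal D(1)/n+(m/n)^m$. Hence $\int_0^t\lambda e^{-\lambda(t-s)}\mathbb ER_s^m\,ds\le C\varepsilon^m$. By Hölder's inequality, the same integral of $R^{m-2}$ is at most $C\varepsilon^{m-2}$. Finally, (7) gives $L\chi\le\lambda(1-\chi)+CR^{m-2}$. Integrate this from $\chi_0=1$. ∎

We also use a standard consequence of the continuity theorem for generating functions and Scheffé's lemma.

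**(F)** If the generating functions of nonnegative sequences converge, at every rational $x\in[0,1]$, to that of a summable nonnegative sequence, then the sequences converge in $\ell^1$.

## 3. Proof of Theorem 1

As in [1], we derive a differential inequality for a mean square. The gain comes from using the contraction due to coalescence.

**Setup.** Let $\rho=G(1,t)$, so that $\dot\rho=\lambda(1-\rho)-\varphi(\rho)$. Then $\rho$ decreases to the zero $\rho_\infty$ of the right side. Since $\varphi(r)\le Cr^m$, we have $\rho\ge\rho_\infty\ge c\varepsilon$.

The function $0$ is a subsolution of (1), and $x\rho$ is a supersolution because $\Phi(x\rho)\le x\Phi(\rho)$. So $0\le G\le x\rho$. Fix $q$ and let $v=\rho-G(1-q,t)$. Then
$$\dot v=\lambda(q-v)-B(\rho,v),\qquad q\rho\le v\le\min(q,\rho).$$
Likewise $qR\le V\le\min(q,R)$. Put
$$D=R-\rho,\quad H=V-v,\quad M=\max(R,\rho),\quad A=R^{m-2}V+\rho^{m-2}v,\quad\sigma=\frac1{n\varepsilon}.$$
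At $x=1-q$ we have $G_n-G=D-H$, and $H=D$ when $q=1$. So it suffices to prove $\mathbb EH^2\le C\sigma$.

Since $|H|\le q$, we may assume $q^2>K\sigma$, where $K\ge1$ is a large constant fixed below. In particular $n\varepsilon>1$. By (6),
$$\frac d{dt}\mathbb EH^2\le\mathbb E\Big[-2H\Big(\frac{\mathcal D}n-B(\rho,v)\Big)+\frac{\mathcal Q}{n^2}+\frac{\lambda q^2\chi}n\Big].\tag{8}$$

**Contraction.** We claim that
$$H\big(B(R,V)-B(\rho,v)\big)\ge cAH^2-CM^{m-2}vD^2,\tag{9}$$
and that the last term can be omitted when $q=1$. The case $q=1$ follows from $\varphi'(r)\ge cr^{m-1}$.

In general, $\partial_vB(r,v)\ge cr^{m-2}v$ and $0\le\partial_rB(r,v)\le Cr^{m-2}v$. Label the points $(R,V)$ and $(\rho,v)$ as $(r_1,v_1)$ and $(r_2,v_2)$, with $v_1\ge v_2$. Passing through $(r_1,v_2)$ shows that the left side of (9) is at least
$$cr_1^{m-2}v_1H^2-CM^{m-2}v_2|D||H|.$$
Note that $v_2\le v$. If $r_1\ge M/2$, then $A\le Cr_1^{m-2}v_1$, and Young's inequality gives (9). If $r_1<M/2$, then $|H|\le v_1\le r_1\le|D|$. In that case both $r_2^{m-2}v_2H^2$ and $M^{m-2}v_2|D||H|$ are at most $M^{m-2}vD^2$, and (9) follows again.

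**Error terms.** By Lemma 7,
$$\lambda q^2\,\mathbb E\chi/n\le Cq^2\varepsilon^{m-1}\sigma\le C\rho^{m-2}v\sigma.$$
By Lemma 6 and Young's inequality, for every $\delta>0$,
$$2|H|\,|\mathcal D/n-B(R,V)|+\mathcal Q/n^2\le\delta AH^2+C_\delta R^{m-1}V/n.$$
We bound $R^{m-1}V/n$ in three cases.

* If $V>2v$, then $4H^2\ge V^2\ge q^2R\rho\ge cKR/n$. So $R^{m-1}V/n\le CK^{-1}AH^2$.
* If $V\le2v$ and $R\le2\rho$, then $R^{m-1}V/n\le C\rho^{m-2}v\sigma$.
* If $V\le2v$ and $R>2\rho$, then $R/n\le R^2\le4D^2$. So $R^{m-1}V/n\le CM^{m-2}vD^2$. This case cannot occur when $q=1$.

Choose $\delta$ small and then $K$ large. Then (8) becomes
$$\frac d{dt}\mathbb EH^2\le-c\,\mathbb E[AH^2]+C\rho^{m-2}v\sigma+Cv\,\mathbb E[M^{m-2}D^2],\tag{10}$$
without the last term when $q=1$.

**Conclusion.** For $q=1$ we get
$$\frac d{dt}\mathbb ED^2\le-c\,\mathbb E[M^{m-1}D^2]+C\rho^{m-1}\sigma.\tag{11}$$
Since $M\ge\rho$ and $D_0=0$, it follows that $\mathbb ED^2\le C\sigma$.

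For general $q$, let $\eta=v/\rho\in[q,1]$. Then $vM^{m-2}\le\eta M^{m-1}$, and
$$\dot\eta\le\frac{\lambda q+\eta\varphi(\rho)}\rho\le C\rho^{m-2}v.$$
Let $Z=\mathbb EH^2+K'\eta\,\mathbb ED^2$. For a large constant $K'$, the negative term in (11) absorbs the last term in (10). Using $\mathbb ED^2\le C\sigma$, we obtain
$$\dot Z\le\rho^{m-2}v\,(C\sigma-cZ).$$
Since $Z(0)=0$, we get $Z\le C\sigma$. This proves the upper bound.

**Optimality.** Fix $\lambda$ and work under the stationary law, with $D=R-\rho_\infty$. Lemma 6(b) gives $|LR|\le C(|D|+n^{-1/2})$. Also
$$\mathbb E\mathcal Q(1)\ge\mathbb E\mathcal D(1)=\lambda n(1-\mathbb ER)\sim\lambda n(1-\rho_\infty).$$
So $\mathbb EL(D^2)=0$ yields, for large $n$,
$$c/n\le2\,\mathbb E|D\cdot LR|\le C\Big(\mathbb ED^2+\sqrt{\mathbb ED^2/n}\Big).$$
Hence $\mathbb ED^2\ge c'/n$.

If the upper bound held with an exponent smaller than $1/m$, the proof of Theorem 2(1) below would give (2) for $\lambda=n^{-m/3}$ and $t_n=\infty$. That contradicts Theorem 2(2). ∎

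## 4. Proof of Theorem 2

**Part 1.** We may assume $t_n<\infty$, since the stationary law is a limit of finite-time laws. Theorem 1 gives
$$\mathbb E(G_n-G)^2/\rho_*^2\le C/(n\lambda^{3/m})\to0.$$
By (F), it remains to show that $G(x,t_n)/\rho_*\to g(x)$ for each $x\in[0,1]$.

Use the time $\tau=\lambda t/\rho_*$, so that $t_n$ becomes $\tau_n\to\infty$. We have $\varphi(r)\ge\lambda(r/\rho_*)^m$, and the ratio of the two sides is $1+O(r)$. So $y=\rho/\rho_*$ satisfies $y'\le1-y^m$ and $y\ge\rho_\infty/\rho_*\to1$. Since $1-y^m\le-(y-1)^m$ for $y\ge1$,
$$y(\tau)\le1+((m-1)\tau)^{-1/(m-1)}.$$
Thus $y\to1$ uniformly on $[\tau_n/2,\tau_n]$. This settles $x=1$.

For $x<1$, the function $h=G/\rho_*$ lies in $[0,xy]$. Uniformly on the same interval,
$$h'=x+\frac{h^m-mh}{m-1}+o(1).$$
The main term vanishes at $h=g(x)\le x$. Its derivative in $h$ is bounded above by a negative constant on $[0,(1+x)/2]$. Hence $h(\tau_n)\to g(x)$.

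**Part 2.** Assume (2) under the stationary law. Then $X:=N/(n\rho_*)\to1$ in probability. Since $p$ has infinite support, $N\to\infty$ in probability, and so $n\rho_*\to\infty$. Take $q=1/(n\rho_*)$. By convexity of $e^{-x}$, and since $1-e^{-q(s_i-1)}\le y_i$,
$$Le^{-X}\ge e^{-X}\big(q\,\mathcal D(1)-\lambda U(q)\big).$$
Also
$$\mathcal D(1)\ge(m-1)\alpha(m)n^{1-m}\binom Nm=(1+o_P(1))\lambda n.$$
Stationarity and Fatou's lemma give $\liminf\mathbb E[e^{-X}U(q)/(nq)]\ge e^{-1}$. As $U(q)\le nq$, it follows that $U(q)/(nq)\to1$ in $L^1$.

Now $nq=1/\rho_*\to\infty$. By Lemma 6(a) and (6),
$$c\,\frac{\rho_*^{m-2}}n\,\rho_*^{-2}\le\mathbb E\mathcal D(q)=\lambda\,\mathbb E[nq-U(q)]=o(\rho_*^{m-1}).$$
Therefore $n\rho_*^3\to\infty$. ∎

## 5. The cascade

From now on the process is stationary. Put $\bar\omega=\mathbb E\omega$ and $\nu=\lambda/\bar\omega$. Let $\hat{\mathbb P}$ be the law with density $\omega/\bar\omega$ with respect to $\mathbb P$. When $m=2$ we have $\hat{\mathbb P}=\mathbb P$ and $\nu=\lambda n$.

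### 5.1 Inequalities between scales

**Lemma 8.** Let $b\ge1$ and $h=b/(b+U(q))$. The merger part of $Lh$ lies in $[0,C\omega b]$. The expected total variation of $h$ per unit time is at most $C\bar\omega b$.

*Proof.* Put $X=U/b$ and $\delta=\Delta_I/b\le X$. Merging $I$ raises $h$ by
$$\frac\delta{(1+X)(1+X-\delta)}\le\frac{\delta+\delta^2}{(1+X)^2}.$$
Lemma 6(a) gives the first claim. Shattering can only lower $h$. By stationarity, the expected upward and downward variations are equal. ∎

**Lemma 9.** For $q\in(0,1]$, $b,b'\ge1$ and $K\ge2$:

(a) $\ \mathbb E[1-U(q)/(nq)]\le Cnq/\nu$.

(b) $\ \mathbb P\big(U(q)\le b,\ U(q/b)\ge K\big)\le Cb/(\nu K)$.

(c) $\ \displaystyle\hat{\mathbb E}\,\frac{(U(q)/b)^{1/2}}{1+U(q/b)/b'}\le C\Big(1+(1+\nu)\frac{b'}b\Big)$.

*Proof.* (a) By (6) and Lemma 6(a), $\lambda\,\mathbb E[nq-U]=\mathbb E\mathcal D\le C\bar\omega(nq)^2$.

(b) When $U(q)\le b$, shattering cluster $i$ lowers $b/(b+U(q))$ by at least $\frac16\min(1,(qs_i-y_i)/b)$. By (5), on the event in (b),
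$$\sum_i\min\Big(1,\frac{qs_i-y_i}b\Big)\ge U(q/b)-\frac{U(q)}b\ge\frac K2.$$
So on this event the downward variation has rate at least $\lambda K/12$. Apply Lemma 8.

(c) Let $X=U(q)/b$, $f=(1+X)^{-1/2}$ and $h=b'/(b'+U(q/b))$. A jump of $fh$ equals $h\,\Delta f+f^+\Delta h$, where $f^+\le1$ is the new value of $f$. So $\mathbb EL(fh)=0$ and Lemma 8 give
$$\mathbb E[h\,Lf]\le C\bar\omega b'.$$
The shattering part of $Lf$ is at least $-\lambda\sum_i\min(1,qs_i/b)\ge-2\lambda U(q/b)$, and $hU(q/b)\le b'$. By convexity and Lemma 6(a), the merger part of $Lf$ is at least
$$\tfrac12(1+X)^{-3/2}\,\mathcal D(q)/b\ge c\,\omega bX^{1/2}\mathbf 1_{X\ge m}.$$
Hence $c\,\bar\omega b\,\hat{\mathbb E}[hX^{1/2};X\ge m]\le C\bar\omega b'+2\lambda b'$. This proves (c). ∎

### 5.2 Proof of Theorem 3

Fix $J\ge2$, and let $z=z_n\le n$ be real numbers with $\mu^{d_{J-1}}\ll z=O(\mu^{d_J})$. Define a ladder of scales by
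$$w=(z\mu^{-d_{J-1}})^{1/J},\qquad a_l=w\mu^{l-1},\qquad q_l=\frac{a_1\cdots a_l}n\qquad(1\le l\le J).\tag{12}$$
Then $w\to\infty$ and $w=O(\mu)$. Also
$$q_{l-1}=q_l/a_l,\qquad q_J=z/n,\qquad a_J=z^{1/J}\mu^{(J-1)/2}.$$

**Step 1: if $\nu=O(\mu)$, then each $U(q_l)/a_l$ is tight under $\hat{\mathbb P}$.** For $l=1$ the ratio is at most $1$. The induction step is Lemma 9(c) with $q=q_l$, $b=a_l$ and $b'=a_{l-1}$.

**Step 2: if $\mu=O(\nu)$, then each $a_l/U(q_l)$ is tight under $\mathbb P$.** Fix $\delta\in(0,1)$. Lemma 9(a) at $q=\delta q_1$, and monotonicity of $U$, give
$$\mathbb P(U(q_1)\le\delta w/2)\le C\delta w/\nu=O(\delta).$$
For the induction step, use Lemma 9(b) with $q=q_l$, $b=\delta^2a_l$ and $K=\delta a_{l-1}$. Since $q_l/b\ge q_{l-1}$, for large $n$ we get
$$\mathbb P(U(q_l)\le\delta^2a_l)\le\mathbb P(U(q_{l-1})<\delta a_{l-1})+C\delta\mu/\nu.$$

**Step 3: $\nu\asymp\mu$.** Take $z=n$ and $J=j$, so that $U(q_j)=N$ and $a_j=a$. By (3),
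$$\mu/\nu=\mathbb E(N/a)^{m-2}.$$
Suppose this tends to infinity along a subsequence. Then Step 1 applies, and gives a constant $K$ with $\hat{\mathbb P}(N\le Ka)\ge\frac12$. This implies $\mathbb E(N/a)^{m-2}\le2K^{m-2}$, a contradiction.

Suppose instead that it tends to zero along a subsequence. Then Step 2 gives $\delta>0$ with $\mathbb P(N\ge\delta a)\ge\frac12$, again a contradiction.

So Steps 1 and 2 both apply. The density $d\hat{\mathbb P}/d\mathbb P$ is comparable to $(N/a)^{m-2}$. It is therefore tight under $\hat{\mathbb P}$, and its reciprocal is tight under $\mathbb P$. Hence the two sequences of laws are mutually contiguous, and tightness passes from one to the other. For every ladder (12) we conclude that
$$U(q_l)\asymp_Pa_l\quad(1\le l\le J),\qquad\text{and so}\qquad U(z/n)\asymp_Pz^{1/J}\mu^{(J-1)/2}.\tag{13}$$
In particular $N\asymp_Pa$.

**Step 4: tails.** By (5), for $0<\delta\le1$,
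$$U(\delta/k)-2\delta\,U(1/k)\le N_{\ge k}\le2U(1/k).\tag{14}$$
Put $z=n/k$ and $F=z^{1/J}\mu^{(J-1)/2}$. By (13) and (14), $N_{\ge k}/F$ is tight.

Suppose the lower bound fails. Then along a subsequence there are $\eta_n\to0$ such that $\mathbb P(N_{\ge k}\le\eta_nF)$ stays bounded away from zero. Choose $\delta_n\to0$ so slowly that $\delta_nz\gg\mu^{d_{J-1}}$ and $\delta_n^{1/J}\gg\eta_n$. By (13),
$$U(\delta_n/k)\asymp_P\delta_n^{1/J}F,\qquad\delta_nU(1/k)\asymp_P\delta_nF.$$
Since $J\ge2$, the left side of (14) is then $\asymp_P\delta_n^{1/J}F$. This is a contradiction. ∎

### 5.3 Proof of Corollary 4

Sufficiency follows from Theorem 2. Suppose that $(N_k/N)\to p$ but $n^{m/3}\lambda\not\to\infty$. After passing to a subsequence, either we are in a phase $j\ge3$, or $\lambda\asymp n^{-m/3}$.

In the first case, convergence to $p$ gives $N_{\ge k}/N\asymp_Pk^{-1/2}$ when $k=k_n\to\infty$ slowly enough. This contradicts Theorem 3.

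In the second case $j=2$, $n\asymp\mu^3$ and $a\asymp\mu^2$. Let $\beta=1-g(\frac12)>\frac12$ and
$$Z=\frac a{a+U(1/2)}-\frac a{a+\beta N}.$$
Since $U(1/2)/N\to\beta$, the bounded variable $Z$ tends to zero in probability. By contiguity this also holds under $\hat{\mathbb P}$. Lemma 8 gives $|LZ|\le C\omega a+C\lambda n/a$. So by stationarity of $Z^2$, the expected sum of the squared jumps of $Z$ per unit time is
$$-2\,\mathbb E[Z\,LZ]\le C\bar\omega a\,\hat{\mathbb E}|Z|+C\lambda\frac na\,\mathbb E|Z|=o(\lambda\mu).\tag{15}$$

At most $n/a=O(\mu)$ clusters are larger than $a$. By Theorem 3, $N_{\ge\delta_na}/\mu\to\infty$ in probability whenever $\delta_n\to0$. A diagonal argument therefore gives constants $\delta,K>0$ such that, with probability bounded away from zero along a subsequence, $N\le Ka$ and at least $\mu$ clusters have size in $[\delta a,a]$.

Shattering such a cluster raises $\beta N-U(1/2)$ by at least $(\beta-\frac12)\delta a-1$. It therefore moves $Z$ from $o_P(1)$ to at least a positive constant. So the left side of (15) is at least $c\lambda\mu$, a contradiction. ∎

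## 6. Proof of Theorem 5

### 6.1 The Riccati map

Riccati equations driven by Lévy noise are classical in the theory of one-dimensional disordered systems; see [6]. We prove the few facts that we need.

Let $\zeta$ be nondecreasing and càdlàg on $[0,T]$, with $\zeta_0=0$. For $x_0\ge0$ consider
$$x_t=x_0-\int_0^tx_s^2\,ds+\zeta_t.\tag{16}$$
This is an ordinary differential equation for $x-\zeta$. It has a unique solution, which stays in $[0,x_0+\zeta_T]$. Let $F_T(\zeta)$ be the value of $x_T$ when $x_0=0$.

The difference $\delta$ of two nonnegative solutions keeps its sign and satisfies $|\delta|'\le-\delta^2$. So
$$|\delta_T|\le1/T,\tag{17}$$
whatever the initial values.

Next, suppose $\tilde x\ge0$ has the same initial value as $x$ and solves (16) with input $\zeta+e$, where $e$ is càdlàg. With $A=x+\tilde x$, variation of constants gives
$$\tilde x_T-x_T=e_T-\int_0^Te_tA_t\exp\Big(-\int_t^TA_s\,ds\Big)dt.$$
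This has two consequences. First, together with (17), every nonnegative solution with input $\zeta+e$, from any initial value, satisfies
$$|\tilde x_T-F_T(\zeta)|\le1/T+2\sup_{t\le T}|e_t|.\tag{18}$$
Second, let $\zeta^{(r)}_t=\zeta_{(T/r)\lfloor rt/T\rfloor}$. It agrees with $\zeta$ at $T$, and $\|\zeta-\zeta^{(r)}\|_{L^1}\le T\zeta_T/r$. Hence
$$|F_T(\zeta)-F_T(\zeta^{(r)})|\le2T\zeta_T^2/r.\tag{19}$$

By (17), the solutions of (4) started from $0$ at time $-T$ converge locally uniformly as $T\to\infty$. The limit is the unique nonnegative solution on $\mathbb R$. It is stationary in $t$, jointly for all $\theta$.

The value $F_T(\theta\zeta^{(r)})$ is obtained from $0$ by alternately applying $x\mapsto x/(1+xT/r)$ and adding a nonnegative multiple of $\theta$. Bernstein functions are closed under sums, compositions and pointwise limits [7, Chapter 3]. So $\theta\mapsto X_0(\theta)$ is a Bernstein function. It is strictly positive, because $S$ is not constant on $(-\infty,0]$. By (17),
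$$X_0(\theta)\le1/T+\theta(S_0-S_{-T})\quad\text{for every }T,$$
so $X_0(0+)=0$. Thus $\mathcal R\psi\in\mathcal B$.

### 6.2 Convergence

Use the ladder (12) with $z=n$ and $J=j$. Then $w/\mu\to\kappa$. Since $N\asymp_Pa$ and $a/n\le1/w\to0$, we have $\mathbb ER\to0$.

We prove by induction on $l$ that, in finite-dimensional distributions,
$$\big(U(\theta q_l)/a_l\big)_\theta\Rightarrow\psi_{l,\kappa}.\tag{20}$$
For $l<j$ we have $q_l\to0$, and $\theta$ ranges over $(0,\infty)$. For $l=j$ we have $q_j=1$, and $\theta$ ranges over $(0,1]$. Since $\sum_kN_kx^k=U(1)-U(1-x)$, the case $l=j$ and (F) give the claimed convergence in $\ell^1$.

**Base case.** Let $X=U(\theta q_1)/w\in[0,\theta]$. By (6) and Lemma 6(c),
$$\lambda^{-1}LX=\theta-X-(w/\mu)X^2+O(1/\mu+R).$$
The rate of the squared jumps of $X$, divided by $\lambda$, is at most $\theta^2(C/\mu+\chi/n)$. By Lemma 7 its mean is $O(1/\mu)$.

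The number $x_*=\psi_{1,\kappa}(\theta)$ solves $x_*+\kappa x_*^2=\theta$. Therefore
$$(X-x_*)(\theta-X-\kappa X^2)\le-(X-x_*)^2.$$
Now $\mathbb EL[(X-x_*)^2]=0$ gives $\mathbb E(X-x_*)^2\to0$.

**Induction step.** Assume (20) for $l-1$, and write $\psi^-=\psi_{l-1,\kappa}$. Multiply all rates by $n/a_l$. Each cluster now shatters at rate $1/a_{l-1}$.

Let $S^n_t$ be $q_{l-1}$ times the total size of the clusters shattered during $(0,t]$, singletons included. Let $S$ be, conditionally on $\psi^-$, a subordinator with exponent $\psi^-$. Fix $T>0$.

*The previous level is frozen.* Put
$$\Lambda_t(\theta)=\frac1{a_{l-1}}\sum_i\big(1-e^{-\theta q_{l-1}s_i(t)}\big)=\frac{U_t(1-e^{-\theta q_{l-1}})}{a_{l-1}}.$$
By concavity, $(q'/q)U(q)\le U(q')\le U(q)$ for $q'\le q$. So the induction hypothesis gives $\Lambda_0\Rightarrow\psi^-$. By Lemma 8, the expected total variation of $1/(1+\Lambda_t(\theta))$ on $[0,T]$ is at most
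$$CT\cdot\frac n{a_l}\cdot\frac{a_{l-1}}n=\frac{CT}\mu.$$
Since $\Lambda_0(\theta)$ is tight,
$$\sup_{t\le T}|\Lambda_t(\theta)-\Lambda_0(\theta)|\to0\quad\text{in probability.}\tag{21}$$

*The input converges.* Let $f\ge0$ be a deterministic step function on $[0,T]$. The process
$$\mathcal M_t=\exp\Big(-\int_0^tf\,dS^n+\int_0^t\Lambda_s(f_s)\,ds-\int_0^T\Lambda_0(f_s)\,ds\Big)$$
is a martingale. Stop it when $|\Lambda_t(\theta)-\Lambda_0(\theta)|$ first exceeds $\delta$ for one of the finitely many values $\theta$ of $f$. The stopped martingale is bounded by $e^{\delta T}$.

By (21), with probability tending to one it is not stopped by time $T$. On that event, $\mathcal M_T$ is within a factor $e^{\delta T}$ of $\exp(-\int_0^Tf\,dS^n)$. Apply optional stopping, let $n\to\infty$, and then let $\delta\to0$. This gives
$$\mathbb E\exp\Big(-\int_0^Tf\,dS^n\Big)\to\mathbb E\exp\Big(-\int_0^T\psi^-(f_s)\,ds\Big).$$
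So $S^n\Rightarrow S$ in finite-dimensional distributions.

The quantity $F_T(\theta\zeta^{(r)})$ is a continuous function of finitely many values of $\zeta$. By (19) and tightness of $S^n_T$, it follows that
$$\big(F_T(\theta S^n)\big)_\theta\Rightarrow\big(F_T(\theta S)\big)_\theta\tag{22}$$
in finite-dimensional distributions.

*The current level solves the Riccati equation approximately.* Let $X^n_t=U_t(\theta q_l)/a_l$. Shattering cluster $i$ raises $X^n$ by $\theta\,\Delta S^n-y_i/a_l$, and mergers lower it. Hence $\sup_{t\le T}X^n_t\le X^n_0+\theta S^n_T$. This is tight, by (13) and concavity of $U$. Write
$$X^n_t=X^n_0-\int_0^t(X^n_s)^2\,ds+\theta S^n_t+e^n_t.$$
The error $e^n$ has three parts.

* The sum of the terms $y_i/a_l$ over shatterings is increasing, with compensator $\int X^n_s\,ds/a_{l-1}$.
* By Lemma 6(c), the merger drift differs from $-(X^n)^2$ by at most $X^n/a_l+CR(X^n)^2$.
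* By Lemma 6(a), the compensated merger martingale has predictable quadratic variation at most $C\int(X^n_s)^2\,ds/a_l$.

Stop when $X^n$ exceeds a large constant. Since $a_{l-1},a_l\to\infty$ and $\mathbb ER\to0$, the Markov and Doob inequalities show that $\sup_{t\le T}|e^n_t|\to0$ in probability. By (18),
$$|X^n_T-F_T(\theta S^n)|\le1/T+o_P(1).$$
The stationary solution of (4) satisfies $|X_T(\theta)-F_T(\theta S)|\le1/T$. Jointly in $\theta$, $X^n_T$ has the law of $X^n_0$, and $X_T$ has the law of $\mathcal R\psi^-$. Use (22) and let $T\to\infty$. This proves (20) for $l$.

### 6.3 Properties of the limit

**(1) Randomness.** Suppose that the solution of (4) satisfies $X_0(\frac12)=\beta X_0(1)$ almost surely, for a constant $\beta$. By stationarity and right-continuity, this identity then holds at all times. Substituting it into (4) gives
$$(\beta-\tfrac12)\,dS_t=\beta(1-\beta)X_t(1)^2\,dt.$$
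Since $X_t(1)>0$, the value $\beta=\frac12$ is impossible. So an output of $\mathcal R$ is never almost surely linear. For $\beta\neq\frac12$ the identity forces $S$ to be continuous, so the exponent of $S$ is almost surely linear.

Now $\psi(\frac12)/\psi(1)=1-\sum_k\pi_k2^{-k}$. If $\pi$ is deterministic, then $\psi_{j-1,\kappa}$ must therefore be almost surely linear. This forces $j=2$ and $\kappa=0$. In that case $\pi$ has generating function $1-\sqrt{1-x}=g(x)$.

**(2) Tail exponent.** We show by induction that
$$\psi_{l,0}(r^l\,\cdot)\overset d=r\,\psi_{l,0}(\cdot)\qquad\text{for all }r>0.$$
This is clear for $l=1$. If it holds for $l$, the associated process satisfies $(S_{rt})_t\overset d=(r^lS_t)_t$. The process $rX_{rt}(\theta)$ solves (4) with $S$ replaced by $(rS_{rt})_t\overset d=r^{l+1}S$. This gives the claim for $l+1$.

It follows that the sequence $\log(\psi(2^{-i})/\psi(2^{-i-1}))$, $i\ge0$, is stationary. By concavity it takes values in $[0,\log2]$. By Birkhoff's theorem, $-i^{-1}\log\psi(2^{-i})$ converges almost surely. By scaling, its limit in probability is $(\log2)/j$. Hence almost surely $\psi(q)=q^{1/j+o(1)}$ as $q\to0$.

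Since $\psi(q)=\sum_k\xi_k(1-(1-q)^k)$, the proof of (14) gives
$$\psi(\delta/k)-2\delta\,\psi(1/k)\le\sum_{l\ge k}\xi_l\le2\psi(1/k).$$
Take $\delta=k^{-\eta}$. As $j\ge2$, the left side is $k^{-(1+\eta)/j+o(1)}$. Let $\eta\downarrow0$.

**(3) The Airy law.** Here $j=3$, $\kappa=0$ and $a=\lambda n^{4/3}$. The driving subordinator has the deterministic exponent $\sqrt\theta$. Let $f(v)=\mathbb Ee^{-vX_0(1)}$. Applying the generator of (4) to $e^{-vx}$ and using stationarity gives
$$vf''(v)=\sqrt v\,f(v),\qquad v>0.$$
By Airy's equation, two independent solutions are $\mathrm{Ai}'(2^{2/3}\sqrt v)$ and $\mathrm{Bi}'(2^{2/3}\sqrt v)$. The second is unbounded, and $f(0)=1$. This gives the formula and completes the proof of Theorem 5. ∎
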